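\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\So}{\mathbb{S}^1}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\A}{A^s_{p,q}}
\newcommand{\Fv}{F^{s(\cdot)}_{p(\cdot),q(\cdot)}}
\newcommand{\norm}[2]{\|#1\,|\,#2\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Lifting in Besov and Triebel--Lizorkin spaces:\\ A complete answer by local means and differences}
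\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded simply connected Lipschitz domain. We determine all $s>0$, $1\le p<\infty$ and $1\le q\le\infty$ for which every circle-valued map $u\in B^s_{p,q}(\Omega)$ can be written as $u=e^{i\varphi}$ with a real $\varphi\in B^s_{p,q}(\Omega)$. This settles all the cases left open by Mironescu, Russ and Sire. We also solve the same problem for $F^s_{p,q}(\Omega)$. For $s=1$ and $2\le p<n$ the answer is decided by the third index: it is positive exactly for $q=p$ in the Besov scale and exactly for $q\ge2$ in the Triebel--Lizorkin scale.

The proof rests on a factorization of $u$, which is built from local means and estimated by Peetre maximal functions and ball means of differences. The construction also applies to spaces of variable smoothness and integrability.
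\end{abstract}

\section{Introduction}

A continuous map $u$ from a simply connected domain $\Omega\subset\R^n$ into the unit circle $\So$ has a continuous phase, that is, a real function $\varphi$ with $u=e^{i\varphi}$. The lifting problem asks in which other function spaces the phase can be chosen as regular as the map. It arises in the study of harmonic maps and of the Ginzburg--Landau energy. For $W^{1,p}$ it was treated by Bethuel and Zheng \cite{BZ}, see also Carbou \cite{Ca}. Bourgain, Brezis and Mironescu \cite{BBM} solved it for all spaces $W^{s,p}$. If $n=1$, a phase in $W^{s,p}$ always exists. If $n\ge2$, it exists for every $u$ precisely when
\[
sp<1\ \text{ or }\ sp\ge n\quad(0<s<1),\qquad\qquad sp\ge2\quad(s\ge1).
\]
Other covering spaces are considered in \cite{BC} and \cite{MVS}, and the monograph \cite{BM2} gives a full account of the circle-valued theory.

The problem for the Besov spaces $B^s_{p,q}$ with $s>0$, $1\le p<\infty$ and $1\le q\le\infty$ was taken up by Mironescu, Russ and Sire \cite{MRS}. They answered it for all parameters outside the following four ranges, which they stated as open.
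\begin{itemize}
\item[(O1)] $s>1$, $sp=2$, $p<q<\infty$ and $n\ge3$.
\item[(O2)] $s=1$ and $2\le p<n$, except for $(p,q)=(2,2)$ and $(p,q)=(2,\infty)$.
\item[(O3)] $sp=1$ and $q=\infty$.
\item[(O4)] $s\le1$, $sp=n\ge3$ and $q=\infty$.
\end{itemize}
In each range a tool of the Sobolev theory is missing. Slicing is not available in (O1), because Besov spaces with $q>p$ lack the restriction property \cite{MRS}. In (O2) the product $\bar u\nabla u$ has to be estimated in a space of smoothness zero. The spaces in (O3) and (O4) are not contained in VMO.

Our tools come from the linear theory. The descriptions of Besov and Triebel--Lizorkin spaces by local means and by ball means of differences are classical, see \cite{T1,T2,Ry}. Kempka and Vyb\'\i ral \cite{KV} carried both over to the spaces of variable smoothness and integrability. Following a scheme of Triebel, they bound the differences of each dyadic block by a Peetre maximal function, point by point, and take norms only at the end. We use the fact that such an argument needs nothing from the blocks except pointwise bounds. These bounds survive nonlinear operations, such as taking the angle between two consecutive local means.

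In this way we solve the lifting problem for all the Besov spaces above. The answer is positive in (O1) and (O4) and negative in (O3). In (O2) it is positive if and only if $q=p$. We also obtain the complete answer for the spaces $F^s_{p,q}$, which to our knowledge has not been given before. Both results are contained in Theorem \ref{thm:main}.

Section \ref{sec:not} fixes the notation and states the results that we quote. In Section \ref{sec:fac} we write $u=e^{i\theta}v$, where $\theta$ is as regular as $u$ and the dyadic blocks of $v$ live on small sets. Section \ref{sec:lift} contains the main theorem and its proof. Variable exponents are treated in Section \ref{sec:var}.

\section{Notation}\label{sec:not}

Throughout, $\Omega\subset\R^n$ is a bounded simply connected Lipschitz domain (an interval if $n=1$) and, unless stated otherwise,
\[
s>0,\qquad 1\le p<\infty,\qquad 1\le q\le\infty .
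\]
We write $\BB(x,r)$ for open balls, $\BB=\BB(0,1)$, and $\chi_E$ for the characteristic function of $E$. The indices $j,k$ run over $\N_0$, and constants hidden in $\lesssim$ never depend on them.

The letter $A$ stands for $B$ or $F$. We put $X=\ell_q(L_p(\R^n))$ in the $B$-case and $X=L_p(\R^n;\ell_q)$ in the $F$-case. Let $\MM$ be the Hardy--Littlewood maximal operator. For non-negative $g_j$, $\delta>0$ and $0<\lambda<1$ we have
\begin{align}
\Big\|\Big(\sum_j2^{-|j-k|\delta}g_j\Big)_k\,\Big|\,X\Big\|&\lesssim\norm{(g_j)}{X},\label{eq:conv}\\
\norm{\big((\MM g_j^\lambda)^{1/\lambda}\big)}{X}&\lesssim\norm{(g_j)}{X}.\label{eq:max}
\end{align}
The first estimate is the triangle inequality. The second is the maximal inequality \cite{FS} with exponents $p/\lambda$ and $q/\lambda$.

\subsection{Spaces $B^s_{p,q}$ and $F^s_{p,q}$}

Let $\Phi_0\in C_c^\infty(2\BB)$ be equal to one on $\BB$, and let $\Phi_j=\Phi_0(2^{-j}\cdot)-\Phi_0(2^{1-j}\cdot)$ for $j\ge1$.

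\begin{dfn}\label{dfn:sp}
For $s\in\R$, the space $\A(\R^n)$ consists of all $f\in\mathcal S'(\R^n)$ with
\[
\norm{f}{\A(\R^n)}=\norm{\big(2^{js}(\Phi_j\hat f)^\vee\big)}{X}<\infty .
\]
The space $\A(\Omega)$ consists of their restrictions to $\Omega$ and carries the quotient norm.
\end{dfn}

We use the following facts from \cite{T1}. The spaces increase with $q$ and are stable under multiplication by $C_c^\infty$ functions. We have $B^s_{p,p}=F^s_{p,p}$, and $F^0_{p,2}=L_p$ if $p>1$. Moreover,
\begin{equation}\label{eq:emb}
B^s_{p,1}\hookrightarrow\A\hookrightarrow B^s_{p,\infty}\hookrightarrow B^\sigma_{p,1}\quad(\sigma<s),\qquad\quad B^n_{1,\infty}\hookrightarrow B^{n/p}_{p,\infty}.
\end{equation}

\begin{dfn}
We put $\A(\Omega;\So)=\{u\in\A(\Omega):|u|=1\text{ a.e.}\}$. We say that $\A$ has the \emph{lifting property} if every $u\in\A(\Omega;\So)$ equals $e^{i\varphi}$ a.e.\ for some real $\varphi\in\A(\Omega)$.
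\end{dfn}

The spaces $B^s_{p,\infty}$ are exceptional at the critical values of $sp$. For $m>0$ we therefore write
\[
sp\succeq m\qquad\text{if either}\quad sp>m,\quad\text{or}\quad sp=m\ \text{ and }\ (A,q)\ne(B,\infty).
\]
This relation enters the proofs through the next lemma.

\begin{lem}\label{lem:level}
Let $g_j\ge0$, $(2^{js}g_j)\in X$ and $c>0$. Then the sequence $2^{jsp}|\{g_j\ge c\}|$ belongs to $\ell_{q/p}$ in the $B$-case and to $\ell_1$ in the $F$-case. In particular, $|\{g_j\ge c\}|=o(2^{-jm})$ if $sp\succeq m$.
\end{lem}

\begin{proof}
The $B$-case is Chebyshev's inequality. In the $F$-case, $G=\sup_j2^{js}g_j$ belongs to $L_p$, and $g_j(x)\ge c$ forces $2^{js}\le G(x)/c$. Hence $\sum_j2^{jsp}\chi_{\{g_j\ge c\}}\lesssim G^p$, and we integrate.
\end{proof}

\subsection{Differences and Peetre maximal functions}

Fix an integer $M>s$. The differences and their ball means are
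\[
\Delta^M_hf(x)=\sum_{l=0}^M(-1)^{M-l}\binom Ml f(x+lh),\qquad d^M_tf(x)=\int_{\BB}|\Delta^M_{th}f(x)|\,dh,
\]
and we abbreviate
\[
[f]=\norm{\big(2^{ks}d^M_{2^{-k}}f\big)_{k\ge0}}{X}.
\]
For $\kappa\in\mathcal S(\R^n)$ and $a>0$ let $\kappa_j=2^{jn}\kappa(2^j\cdot)$ and
\[
(\kappa_j^*f)_a(x)=\sup_{y\in\R^n}\frac{|(\kappa_j*f)(y)|}{(1+2^j|x-y|)^a}.
\]

\begin{prop}\label{prop:known}
{\rm(i)} {\rm(\cite[Section 3.5.3]{T2})} A function $f\in L_p(\R^n)$ belongs to $\A(\R^n)$ if and only if $[f]<\infty$, and $\norm{f}{L_p}+[f]$ is an equivalent norm.

{\rm(ii)} {\rm(\cite{Ry})} If $a>n$ and $\int y^\beta\kappa(y)\,dy=0$ for $|\beta|<M$, then
\[
\norm{\big(2^{js}(\kappa^*_jf)_a\big)}{X}\lesssim\norm{f}{\A(\R^n)}.
\]
\end{prop}

Part (ii) is usually stated for kernels whose Fourier transform has no zero in $\{1/2\le|\xi|\le2\}$. Every $\kappa$ as above is a difference of two such kernels with the same vanishing moments, so this assumption can be dropped. For $0<s<2$ we also need the classical estimates
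\begin{equation}\label{eq:class}
\norm{\Delta^2_hf}{L_p}\lesssim|h|^s\norm{f}{B^s_{p,\infty}},\qquad
\norm{f}{B^s_{p,1}}\lesssim\norm{f}{L_p}^{1-s/2}\norm{f}{W^{2,p}}^{s/2}.
\end{equation}
Both follow from the description of Besov spaces by moduli of smoothness \cite[Section 2.5.12]{T1}.

\section{Factorization by local means}\label{sec:fac}

In this section we split off from $u$ a factor that always has a regular phase. What remains is governed by a sequence of exceptional sets $E_j\subset\Omega$. To such sets we attach
\[
\chi_j^*(x)=\big(1+2^j\dist(x,E_j)\big)^{-2n},\qquad S_j=\{x\in\R^n:\dist(x,E_j)\le2n2^{-j}\},
\]
with $\chi_j^*=0$ and $S_j=\emptyset$ if $E_j=\emptyset$. Thus $\chi^*_j$ is the Peetre maximal function of $\chi_{E_j}$, and $S_j$ is one of its level sets.

\begin{thm}\label{thm:fac}
For every $u\in\A(\Omega;\So)$ there are a real function $\theta\in\A(\R^n)$, sets $E_j\subset\Omega$ and functions $v_j\in C_c^\infty(\R^n)$ with the following properties.
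\begin{itemize}
\item[\rm(i)] $\norm{\theta}{\A(\R^n)}+\norm{(2^{js}\chi_j^*)}{X}\lesssim\norm{u}{\A(\Omega)}$.
\item[\rm(ii)] $|D^\beta v_j|\le c_\beta2^{j|\beta|}$ for all $\beta$, and $\supp(v_{j+1}-v_j)\subset\{x:\dist(x,E_j)\le2^{-j}\}$.
\item[\rm(iii)] $|v_j|=1$ on $\Omega\setminus E_j$, and $v_j\to v:=ue^{-i\theta}$ a.e.\ in $\Omega$.
\end{itemize}
\end{thm}

By (i) and Lemma \ref{lem:level}, the numbers $\mu_j=2^{jsp}|S_j|$ satisfy
\begin{equation}\label{eq:mu}
(\mu_j)\in\ell_{q/p}\ \text{ in the $B$-case},\qquad(\mu_j)\in\ell_1\ \text{ in the $F$-case}.
\end{equation}
Applying Lemma \ref{lem:besov}(a) below to $v_0+\sum_j(v_{j+1}-v_j)$, we obtain the following statement.

\begin{cor}\label{cor:fac}
Every $u\in\A(\Omega;\So)$ is a product $e^{i\theta}v$ with a real $\theta\in\A(\Omega)$ and $v\in B^{sp}_{1,t}(\Omega;\So)$. Here $t=\max(1,q/p)$ in the $B$-case and $t=1$ in the $F$-case.
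\end{cor}

\begin{rem}
The idea of splitting off an explicit part of the phase goes back to Bourgain and Brezis \cite{BB} and was developed by Nguyen \cite{Ng} and Mironescu \cite{Mi1}. For $W^{s,p}$, the factorization with $v\in W^{sp,1}$ is due to Mironescu \cite{Mi2}, see also \cite{BM2}. Our $\theta$ is a discrete counterpart of his phase, which integrates the angular velocity of a mollification of $u$ over all scales. For the open cases we need the information on the sets $E_j$, and not only the regularity of $v$.
\end{rem}

\subsection{Proof of the factorization}

We first give two criteria for a series to belong to $\A(\R^n)$. Then we construct local means that see only the values of $u$ in $\Omega$, and finally we define $\theta$ and $v_j$.

\subsubsection{Summation lemmas}

The first lemma is the argument of \cite[Section 4.3, Part II]{KV}, written for blocks that need not have a compactly supported Fourier transform.

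\begin{lem}\label{lem:block}
Let $g_j\ge0$ satisfy $(2^{js}g_j)\in X$ and, for some $a>0$,
\begin{equation}\label{eq:mod}
g_j(y)\le(1+2^j|x-y|)^ag_j(x),\qquad x,y\in\R^n.
\end{equation}
Let $f_j\in C^\infty(\R^n)$ with $|D^\beta f_j|\lesssim2^{j|\beta|}g_j$ for $|\beta|\le M$. Then $f=\sum_jf_j$ converges a.e.\ and in $L_p$, and $\norm{f}{\A(\R^n)}\lesssim\norm{(2^{js}g_j)}{X}$.
\end{lem}

\begin{proof}
Since $s>0$, we have $\sum_j\norm{g_j}{L_p}\lesssim\norm{(2^{js}g_j)}{X}$. This gives the convergence and the bound in $L_p$. If $j\le k$, Taylor's formula and \eqref{eq:mod} yield
\begin{equation}\label{eq:low}
d^M_{2^{-k}}f_j\lesssim2^{(j-k)M}g_j .
\end{equation}
Now let $j>k$, and fix $0<\lambda<1$ with $a(1-\lambda)<s$. For $|h|\le2^{-k}$ and $0\le l\le M$, \eqref{eq:mod} gives
\[
|f_j(x+lh)|\lesssim\big(2^{(j-k)a}g_j(x)\big)^{1-\lambda}g_j(x+lh)^\lambda .
\]
We average over $h$ and use $g_j^\lambda\le\MM g_j^\lambda$ a.e. This leads to
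\[
d^M_{2^{-k}}f_j\lesssim2^{(j-k)a(1-\lambda)}(\MM g_j^\lambda)^{1/\lambda}.
\]
With $\delta=\min(M-s,\,s-a(1-\lambda))>0$ we arrive at
\[
2^{ks}d^M_{2^{-k}}f\lesssim\sum_j2^{-|j-k|\delta}\big(\MM(2^{js}g_j)^\lambda\big)^{1/\lambda}.
\]
Now \eqref{eq:conv}, \eqref{eq:max} and Proposition \ref{prop:known}(i) give the assertion.
\end{proof}

For Besov spaces it is enough to control norms of the blocks.

\begin{lem}\label{lem:besov}
The estimate $\norm{\sum_jf_j}{B^s_{p,q}(\R^n)}\lesssim\norm{(2^{js}a_j)}{\ell_q}$ holds in each of the following situations.
\begin{itemize}
\item[\rm(a)] $f_j$ is smooth, $|D^\beta f_j|\lesssim2^{j|\beta|}$ for $|\beta|\le M$, and $a_j=|\supp f_j|^{1/p}$.
\item[\rm(b)] $sp<1$, $f_j$ is constant on each dyadic cube of side $2^{-j}$, and $a_j=\norm{f_j}{L_p}$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\norm{f_j}{L_p}\lesssim a_j$ and $\norm{\Delta^M_hf_j}{L_p}\lesssim\min(1,2^j|h|)^ba_j$ with some $b>s$. In (a) this holds with $b=M$. In (b) it holds with $M=1$ and $b=1/p$, because $\Delta^1_hf_j(x)=0$ unless both $x$ and $x+h$ lie within $|h|$ of the boundaries of their cubes. By Minkowski's inequality,
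\[
2^{ks}\norm{d^M_{2^{-k}}f_j}{L_p}\lesssim2^{-|j-k|\min(s,b-s)}2^{js}a_j .
\]
We sum over $j$ and apply Proposition \ref{prop:known}(i).
\end{proof}

\subsubsection{Local means on $\Omega$}\label{sec:means}

Since $\Omega$ is Lipschitz, there are finitely many open sets $O_l$ covering $\overline\Omega$ and open balls $V_l$ such that
\begin{equation}\label{eq:cone}
x+tV_l\subset\Omega\qquad\text{for all }x\in O_l\cap\overline\Omega\text{ and }0<t\le1 .
\end{equation}
Choose $\rho_l\in C_c^\infty(O_l)$ with $\sum_l\rho_l=1$ on $\overline\Omega$. Choose $K_l\in C_c^\infty(V_l)$ with $\int K_l=1$ and $\int y^\beta K_l(y)\,dy=0$ for $0<|\beta|<M$. This is possible because the monomials are linearly independent on $V_l$.

Let $U\in\A(\R^n)$ be an extension of $u$ with at most twice its norm. It need not be bounded. We put
\[
u_j(x)=\sum_l\rho_l(x)\int_{\R^n}K_l(y)U(x+2^{-j}y)\,dy .
\]
These functions are smooth and converge to $u$ a.e.\ in $\Omega$. Let $\Omega_j=\{x:\dist(x,\Omega)<c_02^{-j}\}$. If $c_0\in(0,1)$ is small enough, then \eqref{eq:cone} shows that $x+2^{-j}\supp K_l\subset\Omega$ for all $x\in\Omega_j\cap\supp\rho_l$. Since $|U|=1$ in $\Omega$, it follows that
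\begin{equation}\label{eq:uj}
|D^\beta u_j|\le c_\beta2^{j|\beta|}\quad\text{on }\Omega_j\text{ for all }\beta .
\end{equation}

Next, $u_{j+1}-u_j=\sum_l\rho_l\cdot(\kappa^l_j*U)$, where $\kappa^l(y)=2^nK_l(-2y)-K_l(-y)$. All moments of order less than $M$ vanish for $\kappa^l$ and for its derivatives. With $a=2n$ we define
\[
P_j=\sum_l\sum_{|\alpha|\le M}\big((D^\alpha\kappa^l)^*_jU\big)_a .
\]
These functions satisfy \eqref{eq:mod}. The Leibniz rule and Proposition \ref{prop:known}(ii) give
\begin{equation}\label{eq:Pj}
|D^\beta(u_{j+1}-u_j)|\lesssim2^{j|\beta|}P_j\quad(|\beta|\le M),\qquad\norm{(2^{js}P_j)}{X}\lesssim\norm{u}{\A(\Omega)}.
\end{equation}

The exceptional sets are
\[
E_j=\{x\in\Omega:\Gamma_j(x)\ge1/4\},\qquad\text{where}\quad\Gamma_j=\big||u_j|-1\big|+|u_{j+1}-u_j| .
\]
They are relatively closed in $\Omega$. As $\big||u_j|-1\big|\le|u-u_j|$ a.e.\ in $\Omega$, we have
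\begin{equation}\label{eq:tail}
\Gamma_j\lesssim T_j:=\sum_{k\ge j}P_k\quad\text{a.e.\ in }\Omega .
\end{equation}
Let $y\in E_j$. By \eqref{eq:uj}, $\Gamma_j\ge1/8$ on a ball $\BB(y,c2^{-j})$. A fixed proportion of this ball lies in $\Omega$, and there $T_j\gtrsim1$ a.e. Hence $\MM(T_j^{1/2})(x)\gtrsim(1+2^j|x-y|)^{-n}$ for all $x\in\R^n$. Taking the supremum over $y\in E_j$, we get $\chi_j^*\lesssim(\MM T_j^{1/2})^2$. By \eqref{eq:max}, \eqref{eq:conv} and \eqref{eq:Pj},
\[
\norm{(2^{js}\chi_j^*)}{X}\lesssim\norm{(2^{js}T_j)}{X}\lesssim\norm{(2^{js}P_j)}{X}\lesssim\norm{u}{\A(\Omega)} .
\]
This is the second half of Theorem \ref{thm:fac}(i).

\subsubsection{Construction of the two factors}\label{sec:factors}

The function $\Arg z/\im z$ extends smoothly to the half-plane $\re z>0$. So there is a real $\Theta\in C^\infty(\C)$ with $\Theta(z)\im z=\Arg z$ for $\re z\ge1/4$. We also fix a smooth map $\Pi:\C\to\C$ with $\Pi(0)=0$ and $\Pi(z)=z/|z|$ for $|z|\ge1/2$. It is bounded, together with each of its derivatives.

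We need two families of smooth real cut-off functions, whose derivatives of order $m$ are $O(2^{jm})$ for every $m\ge0$. The function $\zeta_j$ equals one on $\Omega$ and is supported in $\Omega_{j+1}$. The function $\tau_j$ equals one on $E_j$ and is supported in $\{x:\dist(x,E_j)<c_02^{-j-1}\}\subset\Omega_{j+1}$.

Put
\[
\theta_j=\zeta_j\,\Theta(u_{j+1}\bar u_j)\,\im(u_{j+1}\bar u_j)=\zeta_j\,\Theta(u_{j+1}\bar u_j)\,\im\big((u_{j+1}-u_j)\bar u_j\big).
\]
From \eqref{eq:uj} and \eqref{eq:Pj} we obtain on $\R^n$
\begin{equation}\label{eq:theta}
|D^\beta\theta_j|\lesssim2^{j|\beta|}P_j\quad(|\beta|\le M),\qquad|D^\beta\theta_j|\le c_\beta2^{j|\beta|}\quad(\text{all }\beta).
\end{equation}
By Lemma \ref{lem:block}, $\theta=\sum_j\theta_j$ satisfies the remaining estimate in (i).

Now let
\[
w_j=\Pi(u_j)\exp\Big(-i\sum_{k<j}\theta_k\Big).
\]
The sum in the exponent is real, and its derivatives of order $m\ge1$ are $O(2^{jm})$ by \eqref{eq:theta}. Hence $|D^\beta w_j|\le c_\beta2^{j|\beta|}$ on $\Omega_j$. Moreover, $w_j\to ue^{-i\theta}$ a.e.\ in $\Omega$.

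On $\Omega\setminus E_j$ we have $|u_j|>3/4$, $|u_{j+1}|>3/4$ and $\re(u_{j+1}\bar u_j)>1/2$. Therefore $\theta_j=\Arg(u_{j+1}\bar u_j)$ and $\Pi(u_{j+1})=e^{i\theta_j}\Pi(u_j)$ on this set. Consequently,
\begin{equation}\label{eq:wj}
w_{j+1}=w_j\quad\text{and}\quad|w_j|=1\qquad\text{on }\Omega\setminus E_j .
\end{equation}

It remains to modify $w_j$ outside $\Omega$. We set
\[
\tilde w_j=\zeta_0w_0+\sum_{k<j}\tau_k(w_{k+1}-w_k),\qquad v_j=\Pi(\tilde w_j).
\]
Then $|D^\beta\tilde w_j|\le c_\beta2^{j|\beta|}$ on $\R^n$ for $\beta\ne0$, and $\tilde w_{j+1}=\tilde w_j$ outside $\supp\tau_j$. This gives (ii). By \eqref{eq:wj}, $\tilde w_j=w_j$ in $\Omega$. Since $\Pi$ is the identity on $\So$, (iii) follows. Theorem \ref{thm:fac} is proved.\qed

\section{The lifting property}\label{sec:lift}

For $W^{s,p}$ there are two obstructions to lifting, both found in \cite{BBM}. A vortex has no phase if $1\le sp<2$, and a phase with large values can be less regular than its exponential if $s<1$ and $1\le sp<n$. Both were adapted to Besov spaces in \cite{MRS}. The ranges (O2) and (O3) require further examples, which involve many scales at once. On the positive side, Theorem \ref{thm:fac} reduces the problem to finding a phase for $v$.

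We state the result in Section \ref{sec:main} and prove its two directions in Sections \ref{sec:suff} and \ref{sec:nec}. Section \ref{sec:var} deals with variable exponents. Four auxiliary lemmas are postponed to Section \ref{sec:lem}.

\subsection{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $n\ge1$, $s>0$, $1\le p<\infty$ and $1\le q\le\infty$. If $sp<1$, then $\A$ has the lifting property. If $sp\ge1$, then $\A$ has the lifting property if and only if
\[
sp\succeq\min(n,2)
\]
and at least one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $sp\ge n$;
\item[\rm(b)] $s>1$;
\item[\rm(c)] $s=1$, with $q=p$ in the $B$-case and $q\ge2$ in the $F$-case.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] For Besov spaces outside (O1)--(O4), the theorem is due to \cite{MRS}, where the domain is smooth or a cube. For those $F$-spaces that coincide with some $W^{s,p}$, it is due to \cite{BBM}. Our proof covers these cases along with the new ones.
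\item[(ii)] If $n=1$, the spaces $B^{1/p}_{p,\infty}$ are the only ones without the lifting property. They lack it in every dimension. This includes $B^1_{1,\infty}$, although maps in the slightly smaller space $BV$ do have phases in $BV$, see \cite{DI}.
\item[(iii)] For the Bessel potential spaces $H^s_p=F^s_{p,2}$, $1<p<\infty$, the answer is the same as for $W^{s,p}$.
\end{itemize}
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}: existence of a phase}\label{sec:suff}

Let $u\in\A(\Omega;\So)$, and take $\theta,E_j,v_j,v$ from Theorem \ref{thm:fac}. It suffices to find a real $\psi\in\A(\Omega)$ with $v=e^{i\psi}$.

\medskip
\emph{Part I. The case $sp<1$.} We apply the dyadic construction of \cite{BBM} to the factor $v$.

\emph{Step 1.} In each dyadic cube $Q$ of side $2^{-j}$ that meets $\Omega$, pick a point $x_Q\in Q\cap\Omega$ and put $z_j=\sgn v_j(x_Q)$ on $Q$. Here $\sgn z=z/|z|$ and $\sgn0=1$. Note that
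\begin{equation}\label{eq:sgn}
|\sgn z-w|\le2|z-w|\qquad\text{for }z\in\C,\ w\in\So .
\end{equation}
Let $\psi_0=\Arg z_0$ and $\psi_{j+1}=\Arg(z_{j+1}/z_j)$ where these expressions are defined, and extend them by zero. Then $\psi_j$ is constant on dyadic cubes of side $2^{-j}$, and $z_j=e^{i(\psi_0+\dots+\psi_j)}$ in $\Omega$.

Let $Y$ be the union of the dyadic unit cubes that meet $\Omega$, and put
\[
m_j=2^{-j}\chi_Y+\sum_{k\le j}2^{k-j}\chi_{S_k}.
\]
Let $Q$ be as above and $k\le j$. If $Q$ meets $\supp(v_{k+1}-v_k)$, then $Q\subset S_k$. Writing $v_j=v_0+\sum_{k<j}(v_{k+1}-v_k)$, we therefore get from Theorem \ref{thm:fac}(ii)
\begin{equation}\label{eq:osc}
|v_j(y)-v_j(x_Q)|+|v_{j+1}(y)-v_j(x_Q)|\lesssim m_j(x),\qquad x,y\in Q .
\end{equation}
If $x_Q\notin E_j$, then $z_j=v_j(x_Q)$ on $Q$, so \eqref{eq:sgn} and \eqref{eq:osc} give $|\psi_{j+1}|\lesssim m_j$ on $Q$. If $x_Q\in E_j$, the same bound holds because $m_j\ge1$ on $Q$. Furthermore, $|z_j-v|\lesssim m_j+|v_j-v|$ a.e.\ in $\Omega$. Since $|S_k|\to0$, this shows that $z_j\to v$ in $L_1(\Omega)$.

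\emph{Step 2.} Let $1\le r<\infty$ and $\sigma=sp/r$, so that $\sigma r<1$. By Step 1,
\[
2^{j\sigma}\norm{\psi_{j+1}}{L_r}\lesssim2^{-j(1-\sigma)}+\sum_{k\le j}2^{-(j-k)(1-\sigma)}\mu_k^{1/r}.
\]
In particular, $\psi=\sum_j\psi_j$ converges in $L_1$ and is a phase of $v$. In the $B$-case we take $r=p$. Then \eqref{eq:mu} and Lemma \ref{lem:besov}(b) give $\psi\in B^s_{p,q}(\R^n)$.

In the $F$-case the same argument gives $\psi\in B^{sp/r}_{r,r}=F^{sp/r}_{r,r}$ for every $1\le r<\infty$. If $p=1$, we are done. If $p>1$, we use $r=1$ and $r=2p$, and define $\vartheta\in(0,1)$ by $1/p=(1-\vartheta)+\vartheta/(2p)$. Then $s=(1-\vartheta)sp+\vartheta s/2$. Oru's inequality (see \cite{BM1}) states that
\[
\sum_j2^{js}|c_j|\lesssim\Big(\sup_j2^{jsp}|c_j|\Big)^{1-\vartheta}\Big(\sup_j2^{js/2}|c_j|\Big)^{\vartheta}.
\]
We apply it to $c_j=(\Phi_j\hat\psi)^\vee(x)$. H\"older's inequality then yields $\psi\in F^s_{p,1}\subset F^s_{p,q}$.

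\medskip
\emph{Part II. The case $sp\succeq\min(n,2)$, with {\rm(a)}, {\rm(b)} or {\rm(c)}.}

\emph{Step 1.} A non-empty $S_j$ has measure at least $c2^{-jn}$. So if $sp\succeq n$, Lemma \ref{lem:level} shows that $S_j=\emptyset$ for large $j$. If $sp\succeq2$, it shows that $4^j|S_j|\to0$. In both situations Lemma \ref{lem:closed} applies and gives $v=e^{i\psi}$ with $\psi\in W^{1,1}_{\rm loc}(\Omega)$. The gradient $\nabla\psi$ is the restriction to $\Omega$ of
\[
\omega=\omega_0+\sum_jR_j\in L_1(\R^n),\qquad\omega_j=\im(\bar v_j\nabla v_j),\quad R_j=\omega_{j+1}-\omega_j .
\]
Here $\omega_0\in C_c^\infty(\R^n)$, and Theorem \ref{thm:fac}(ii) gives
\begin{equation}\label{eq:R}
|D^\beta R_j|\le c_\beta2^{j|\beta|}\,2^j\chi_{S_j}\qquad\text{for all }\beta .
\end{equation}
We also have $\chi_{S_j}\le c_r(\chi_j^*)^r$ for every $r>0$.

\emph{Step 2.} If $sp\succeq n$, then $\omega\in C_c^\infty(\R^n)$, and Lemma \ref{lem:grad} gives $\psi\in\A(\Omega)$. This covers $n\le2$, so from now on $n\ge3$ and $sp\ge2$.

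\emph{Step 3.} The only remaining space in (a) is $B^{n/p}_{p,\infty}$. The functions $g_j=2^j(\chi_j^*)^p$ satisfy \eqref{eq:mod}, and
\[
2^{j(n-1)}\norm{g_j}{L_1}=\norm{2^{js}\chi_j^*}{L_p}^p
\]
is bounded in $j$. By \eqref{eq:R} and Lemma \ref{lem:block}, $\omega\in B^{n-1}_{1,\infty}(\R^n)$. Lemma \ref{lem:grad} and \eqref{eq:emb} give $\psi\in B^n_{1,\infty}(\Omega)\subset B^{n/p}_{p,\infty}(\Omega)$.

\emph{Step 4.} In case (b) we apply Lemma \ref{lem:block} with smoothness $s-1>0$ and $g_j=2^j\chi_j^*$. Thus $\omega\in A^{s-1}_{p,q}(\R^n)$, and $\psi\in\A(\Omega)$ by Lemma \ref{lem:grad}.

\emph{Step 5.} In case (c) we have $p\ge2$. As $B^1_{p,p}=F^1_{p,p}$, it is enough to consider $F^1_{p,q}$ with $q\ge2$. A sum of distinct powers of two is at most twice its largest term. Hence
\[
\sum_j|R_j|\lesssim\sum_j2^j\chi_{S_j}\le2\sup_j2^j\chi_{S_j}\lesssim\sup_j2^j\chi_j^* .
\]
The right-hand side is in $L_p$ by Theorem \ref{thm:fac}(i). So $\omega\in L_p=F^0_{p,2}\subset F^0_{p,q}$, and Lemma \ref{lem:grad} gives $\psi\in F^1_{p,q}(\Omega)$.\qed

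\subsection{Proof of Theorem \ref{thm:main}: counterexamples}\label{sec:nec}

Let $sp\ge1$. If $sp\succeq\min(n,2)$ fails, then we are in Part I or Part II below. If it holds but (a), (b) and (c) all fail, then we are in Part III. After a translation and a dilation we may assume that $[-1,1]^n\subset\Omega$. We fix $\zeta\in C_c^\infty(\R^n)$ with $\zeta=1$ on $\Omega$.

\medskip
\emph{Part I. The space $B^{1/p}_{p,\infty}$.} The example makes one full turn at each dyadic scale, and the turns are far apart.

\emph{Step 1.} Let $H\in C^\infty(\R)$ be real, with $H(t)=0$ for $t\le-1$ and $H(t)=1$ for $t\ge1$. For $m\ge10$ let $t_m$ be the midpoint of $I_m=(\frac1{m+1},\frac1m)$, and put
\[
\phi_m(t)=2\pi H\big(2^m(t-t_m)\big),\qquad w(t)=1+\sum_{m\ge10}\big(e^{i\phi_m(t)}-1\big).
\]
The $m$-th term is supported in $[t_m-2^{-m},t_m+2^{-m}]\subset I_m$. Hence $|w|=1$, and $w=e^{i\phi_m}$ on $I_m$. Let $u(x)=w(x_1)$. Lemma \ref{lem:besov}(a), applied to $f_m(x)=\zeta(x)(e^{i\phi_m(x_1)}-1)$, shows that $u\in B^{1/p}_{p,\infty}(\Omega;\So)$.

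\emph{Step 2.} We claim that every measurable phase $f$ of $w$ on $(0,1)$ satisfies
\begin{equation}\label{eq:claim}
L_h(f):=h^{-1}\big|\{t\in(0,1-2h):|\Delta_h^2f(t)|\ge\pi\}\big|\to\infty\qquad\text{as }h\downarrow0 .
\end{equation}
On $I_m$ we have $f=\phi_m+2\pi\nu_m$ with an integer-valued $\nu_m$.

Suppose first that $\nu_m$ is constant for all $m\ge m_0$. Consider those $m\ge m_0$ for which $2^{2-m}\le h\le|I_m|/4$. Their number tends to infinity as $h\downarrow0$. For each of them, $\Delta_h^2f=-2\pi$ a.e.\ on $(t_m-h+2^{-m},\,t_m-2^{-m})$. This interval lies in $I_m$ and has length at least $h/2$. So \eqref{eq:claim} holds.

Otherwise, infinitely many $\nu_m$ are non-constant. Fix such an $m$. Lemma \ref{lem:int}(i) gives a non-constant $\varepsilon:I_m\to\{0,1\}$ with $|\Delta^1_{2h}\varepsilon|\le|\Delta_h^2\nu_m|$. Choose Lebesgue points $b<c$ of $\varepsilon$ in $I_m$ with $\varepsilon(b)\ne\varepsilon(c)$. For small $h$ we have $|\Delta^2_h\phi_m|\le\pi$ and
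\[
\int_b^c|\Delta^1_{2h}\varepsilon|\ge\Big|\int_c^{c+2h}\varepsilon-\int_b^{b+2h}\varepsilon\Big|\ge h .
\]
Thus $I_m$ contributes at least $1$ to $L_h(f)$ for all sufficiently small $h$. There are infinitely many such $m$, and \eqref{eq:claim} follows again.

\emph{Step 3.} Suppose that $u$ has a phase $\varphi\in B^{1/p}_{p,\infty}(\Omega)$. By \eqref{eq:class} and Chebyshev's inequality,
\[
\int_{(0,1)^{n-1}}L_h\big(\varphi(\cdot,y)\big)\,dy
\]
stays bounded as $h\downarrow0$. (For $n=1$ there is no integration.) For a.e.\ $y$, the function $\varphi(\cdot,y)$ is a phase of $w$. So \eqref{eq:claim} and Fatou's lemma give a contradiction.

\medskip
\emph{Part II. The case where $n\ge2$, $sp\succeq1$ holds and $sp\succeq2$ fails.} As in \cite{BBM,MRS}, let $x'=(x_1,x_2)$ and $u(x)=(x_1+ix_2)/|x'|$. A dyadic partition of unity in $|x'|$ gives $\zeta u=\sum_jf_j$ with $|D^\beta f_j|\lesssim2^{j|\beta|}$ and $|\supp f_j|\lesssim2^{-2j}$. By Lemma \ref{lem:besov}(a) and \eqref{eq:emb}, $u\in B^{2/p}_{p,\infty}(\Omega)\subset\A(\Omega)$.

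Suppose that $\varphi\in\A(\Omega)$ is a phase of $u$. On each ball in $\Omega\setminus\{x'=0\}$ it differs from a smooth phase by a constant, by Lemma \ref{lem:int}(ii). So $u$ has a continuous phase on $\Omega\setminus\{x'=0\}$. This is impossible, since $u$ has degree one on a circle around the axis.

\medskip
\emph{Part III. The case $2\le sp<n$ and $s\le1$, where {\rm(c)} fails.} We take $M=2$ and assume that $\A$ has the lifting property. By Lemma \ref{lem:glue},
\begin{equation}\label{eq:apriori}
[\phi]\lesssim1+\norm{e^{i\phi}-1}{\A(\R^n)}\qquad\text{for all real }\phi\in C_c^\infty(\BB).
\end{equation}
Fix a real $\rho\in C_c^\infty(\BB)$ with $\hat\rho\ge0$ and $\hat\rho(0)>0$. The convolution square of an even non-negative bump function will do.

\emph{Step 1.} Let $f\in C_c^\infty(\BB)$ be real and let $t\to\infty$. Then $\norm{e^{itf}-1}{L_p}\lesssim1$ and
\[
\norm{e^{itf}-1}{W^{2,p}}\lesssim t^2\norm{\nabla f}{L_{2p}}^2+O(t),
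\]
where only the constant in $O(t)$ depends on $f$. From \eqref{eq:apriori}, \eqref{eq:emb} and \eqref{eq:class} we get
\[
t\,[f]\lesssim1+\big(t^2\norm{\nabla f}{L_{2p}}^2+O(t)\big)^{s/2}.
\]
For $s<1$ this is false when $f=\rho$. Hence $s=1$ and $p\ge2$, and in the limit we obtain
\begin{equation}\label{eq:lin}
[f]\lesssim\norm{\nabla f}{L_{2p}}\qquad\text{for all real }f\in C_c^\infty(\BB).
\end{equation}

\emph{Step 2. The $F$-case with $q<2$.} Let $f(x)=\rho(x)\sum_{j=1}^N2^{-j}\cos(2^jx_1)$. The $L_{2p}$ and $L_2$ norms of lacunary trigonometric sums are equivalent \cite[Chapter V, Section 8]{Z}, so $\norm{\nabla f}{L_{2p}}\lesssim N^{1/2}$. For $1\le k\le N$ and $\xi_k=(2^k,0,\dots,0)$, the positivity of $\hat\rho$ gives $\hat f(\xi_k)\ge2^{-k-1}\hat\rho(0)$. Therefore
\[
\norm{d^2_{2^{-k}}f}{L_1}=\int_{\BB}\norm{\Delta^2_{2^{-k}h}f}{L_1}\,dh\gtrsim\hat f(\xi_k)\int_{\BB}|e^{ih_1}-1|^2\,dh\gtrsim2^{-k}.
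\]
These ball means vanish outside $3\BB$. The inequalities of H\"older and Minkowski now give
\[
[f]\gtrsim\norm{(2^kd^2_{2^{-k}}f)}{L_1(\ell_q)}\ge\norm{(2^kd^2_{2^{-k}}f)}{\ell_q(L_1)}\gtrsim N^{1/q}.
\]
For large $N$ this contradicts \eqref{eq:lin}.

\emph{Step 3. The $B$-case with $q<p$.} For $k\in\N_0$ and $l\in\Z$, we call $2^l\rho(2^k(\cdot-y))$ a bump of type $(k,l)$, and we call $\BB(y,5\cdot2^{-k})$ its cell. Let $f$ be a finite sum of bumps with disjoint cells in $\BB$. Denote by $V_{k,l}$ the total volume of the cells of type $(k,l)$. On $\BB(y,3\cdot2^{-k})$, the mean $d^2_{2^{-k}}f$ involves only the bump centred at $y$. Hence
\begin{equation}\label{eq:bump}
\norm{d^2_{2^{-k}}f}{L_p}^p\gtrsim\sum_l2^{lp}V_{k,l}.
\end{equation}

Cut a fixed cube in $\BB$ into $N$ congruent slabs. If $J$ is large enough, we can fill the $j$-th slab with bumps of type $(J+j,-J-j)$ whose cells are disjoint and have total volume $\approx1/N$. The sum $f$ of all these bumps satisfies $|\nabla f|\lesssim1$. On the other hand, \eqref{eq:bump} gives $[f]\gtrsim N^{1/q-1/p}$. This contradicts \eqref{eq:lin}.

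\emph{Step 4. The $B$-case with $q>p$.} This time we take disjoint slabs of volume $\approx2^{-jp}$, $j=1,\dots,N$. For large $J$ we fill the $j$-th slab with bumps of type $(J,j)$, so that $V_{J,j}\approx2^{-jp}$. Let $\phi^j$ be the sum of the bumps in this slab, and let $\phi=\sum_j\phi^j$. All bumps have the same width, and \eqref{eq:bump} with $k=J$ gives
\[
[\phi]\gtrsim2^JN^{1/p}.
\]
Their exponentials, however, oscillate at $N$ different scales. We have $e^{i\phi}-1=\sum_{j=1}^Nf_{J+j}$ with $f_{J+j}=e^{i\phi^j}-1$, and
\[
|D^\beta f_{J+j}|\lesssim2^{(J+j)|\beta|},\qquad|\supp f_{J+j}|\lesssim2^{-jp}.
\]
By Lemma \ref{lem:besov}(a), $\norm{e^{i\phi}-1}{B^1_{p,q}(\R^n)}\lesssim2^JN^{1/q}$. For large $N$ this contradicts \eqref{eq:apriori}. Theorem \ref{thm:main} is proved.\qed

\subsection{Phases in spaces of variable smoothness and integrability}\label{sec:var}

In this subsection only, $s,p,q$ are functions on $\R^n$. We denote their infima and suprema by $s^\pm,p^\pm,q^\pm$, and we assume that $s^->0$, $1<p^-\le p^+<\infty$ and $1<q^-\le q^+<\infty$. As in \cite{KV}, $s$ is locally log-H\"older continuous, and $1/p$ and $1/q$ are globally log-H\"older continuous. The spaces $\Fv$ are obtained from Definition \ref{dfn:sp} with the weights $2^{js(x)}$ and $X=L_{p(\cdot)}(\ell_{q(\cdot)})$. Fix $M>s^+$ and put $\eta_k(x)=2^{kn}(1+2^k|x|)^{-n-1}$. We use the following results.
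\begin{itemize}
\item Proposition \ref{prop:known}(i) holds if $k$ runs over $\Z$ in $[f]$, and Proposition \ref{prop:known}(ii) holds for large $a$, see \cite[Sections 4.2 and 3.2]{KV}.
\item The map $(g_k)_{k\ge0}\mapsto(\eta_k*g_k)_{k\ge0}$ is bounded on $X$, see \cite[Theorem 3.2]{DHR}.
\item $\MM$ is bounded on $L_{p(\cdot)}(\R^n)$, see \cite[Theorem 4.3.8]{DHHR}.
\end{itemize}
The next theorem extends the lifting in $W^{s,p}+W^{1,sp}$ (see \cite{BB,Ng,Mi1,BM2}) to this setting.

\begin{thm}
Let $s(x)p(x)\ge2$ in $\Omega$. Then every $u\in\Fv(\Omega;\So)$ can be written as $u=e^{i(\theta+\psi)}$ with real functions $\theta\in\Fv(\Omega)$ and $\psi\in W^{1,1}_{\rm loc}(\Omega)$ such that
\[
\int_\Omega|\nabla\psi(x)|^{s(x)p(x)}\,dx<\infty .
\]
\end{thm}

\begin{proof}
Define $u_j,P_j,E_j,\theta_j,w_j$ as in Sections \ref{sec:means} and \ref{sec:factors}, with $a$ large in the definition of $P_j$. The pointwise estimates proved there remain valid, and $G_j=2^{js(\cdot)}P_j$ defines an element of $X$. In particular, $\theta=\sum_j\theta_j\in L_{p(\cdot)}$.

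We use \eqref{eq:low} for $j\le k$. For $j>k$ we use that $2^{ks(x)}\approx2^{ks(y)}$ if $|x-y|\le M2^{-k}$. This gives
\[
2^{ks(\cdot)}d^M_{2^{-k}}\theta_j\lesssim
\begin{cases}
2^{-(k-j)(M-s^+)}G_j,&0\le j\le k,\\
2^{-(j-k)s^-}(G_j+\eta_k*G_j),&0\le k<j .
\end{cases}
\]
We take the norm in $X$ for each fixed value of $j-k$ and sum over these values. For $k<0$ we have $2^{ks(\cdot)}d^M_{2^{-k}}\theta\lesssim2^{ks^-}\MM\theta$. Altogether, $\theta\in\Fv(\R^n)$.

Let $G=\sup_jG_j\in L_{p(\cdot)}$. By \eqref{eq:tail}, $2^{js(x)}\lesssim G(x)$ for a.e.\ $x\in E_j$. Therefore
\[
\sum_j2^j\chi_{E_j}(x)\lesssim G(x)^{1/s(x)} .
\]
Since $G^{2/s(\cdot)}\le1+G^{p(\cdot)}$ in $\Omega$, we get $\sum_j4^j|E_j|<\infty$. By \eqref{eq:wj}, Lemma \ref{lem:closed} applies to $w_j$ and $E_j$. It gives $ue^{-i\theta}=e^{i\psi}$ with
\[
|\nabla\psi|\lesssim1+\sum_j2^j\chi_{E_j}\lesssim1+G^{1/s(\cdot)},
\]
and the assertion follows.
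\end{proof}

\subsection{Lemmas}\label{sec:lem}

The first lemma finds a phase as a potential of $\im(\bar v\nabla v)$, as in \cite{Ca,BBM}. We show that this field is closed by measuring the exceptional sets. This replaces the slicing argument of \cite{MRS}.

\begin{lem}\label{lem:closed}
Let $v_j\in C^\infty(\Omega)$ satisfy $|v_j|+2^{-j}|\nabla v_j|\lesssim1$ and converge a.e.\ to $v:\Omega\to\So$. Suppose that $v_{j+1}=v_j$ and $|v_j|=1$ outside a relatively closed set $Z_j\subset\Omega$, and that $4^j|Z_j|\to0$. Then $v=e^{i\psi}$ with a real $\psi\in W^{1,1}_{\rm loc}(\Omega)$, and $\omega_j=\im(\bar v_j\nabla v_j)$ converges to $\nabla\psi$ in $L_1(\Omega)$.
\end{lem}

\begin{proof}
We have $\sum_j\norm{v_{j+1}-v_j}{W^{1,1}(\Omega)}\lesssim\sum_j2^j|Z_j|<\infty$. Hence $v_j\to v$ in $W^{1,1}(\Omega)$, and $\omega_j\to\omega=\im(\bar v\nabla v)$ in $L_1(\Omega)$. Since $|v|=1$, we have $\nabla v=i\omega v$.

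The components of the curl of $\omega_j$ are $2\im(\partial_l\bar v_j\,\partial_mv_j)=O(4^j)$. They vanish on the open set $\Omega\setminus Z_j$, where all first derivatives of $v_j$ are real multiples of $iv_j$. So they tend to zero in $L_1(\Omega)$, and $\omega$ is curl-free. As $\Omega$ is simply connected, $\omega=\nabla\psi$ for some real $\psi\in W^{1,1}_{\rm loc}(\Omega)$. Then $\nabla(ve^{-i\psi})=0$, and it remains to add a constant to $\psi$.
\end{proof}

The next lemma is a standard consequence of Sobolev's integral representation.

\begin{lem}\label{lem:grad}
Let $\psi\in W^{1,1}_{\rm loc}(\Omega)$ and $\nabla\psi=\omega|_\Omega$, where the components of $\omega$ belong to $L_1(\R^n)\cap A^{s-1}_{p,q}(\R^n)$. Then $\psi\in\A(\Omega)$.
\end{lem}

\begin{proof}
We use the notation of Section \ref{sec:means}. By \eqref{eq:cone}, for a.e.\ $x\in\Omega\cap\supp\rho_l$,
\[
\psi(x)=\int K_l(y)\psi(x+y)\,dy-\int_0^1\!\!\int K_l(y)\,y\cdot\omega(x+ty)\,dy\,dt .
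\]
The first term involves $\psi$ only on a compact subset of $\Omega$, so it is the restriction of a $C_c^\infty$ function. The second term is a Fourier multiplier applied to $\omega$. Its symbol has the form $m(\xi)=\int_0^1b(t\xi)\,dt$ with a Schwartz function $b$. Hence
\[
|D^\beta m(\xi)|\le\int_0^1t^{|\beta|}|(D^\beta b)(t\xi)|\,dt\le c_\beta(1+|\xi|)^{-1-|\beta|}.
\]
Such a multiplier maps $A^{s-1}_{p,q}(\R^n)$ into $\A(\R^n)$, see \cite[Sections 2.3.7 and 2.3.8]{T1}. We multiply by $\rho_l$ and sum over $l$.
\end{proof}

Part (ii) of the following lemma is known for Sobolev and Besov spaces \cite{BBM,MRS}. We give a proof that includes $F^{1/p}_{p,\infty}$.

\begin{lem}\label{lem:int}
{\rm(i)} Let $\nu$ be a non-constant measurable integer-valued function on a ball $V$. Then there is a non-constant measurable $\varepsilon:V\to\{0,1\}$ such that, for every $h$, we have $|\Delta^1_{2h}\varepsilon(x)|\le|\Delta^2_h\nu(x)|$ for a.e.\ $x$ with $x,x+2h\in V$.

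{\rm(ii)} Let $sp\succeq1$. An integer-valued function on a connected open set that belongs locally to $\A$ is constant.
\end{lem}

\begin{proof}
(i) Subtract from $\nu$ a value that it takes on a set of positive measure. Then divide by the largest power of two that divides the result a.e. The new function $\nu'$ is even on a set of positive measure and odd on another one. Let $\varepsilon$ be its parity. Since $\Delta_h^2\nu'\equiv\Delta^1_{2h}\varepsilon$ modulo $2$, the inequality follows.

(ii) By \eqref{eq:emb} we may assume that $s<2$ and take $M=2$. Suppose that $\nu\in\A(\R^n)$ is integer-valued and non-constant on a ball $V$. Take $\varepsilon$ from (i), and a ball $V'$ with $\overline{V'}\subset V$ on which $\varepsilon$ is non-constant. For large $j$ and $x\in V'$, let $\varepsilon_j(x)$ be the mean of $\varepsilon$ over $\BB(x,2^{1-j})$. Then $|\nabla\varepsilon_j|\lesssim2^j$. At almost every point where $1/4<\varepsilon_j<3/4$, we have
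\[
d^2_{2^{-j}}\nu\ge|\BB|\,|\varepsilon_j-\varepsilon|\ge|\BB|/4 .
\]
By Proposition \ref{prop:known}(i) and Lemma \ref{lem:level}, these points form a set of measure $o(2^{-j})$. So the gradients of the functions $\max(1/4,\min(3/4,\varepsilon_j))$ tend to zero in $L_1(V')$. The functions themselves converge in $L_1(V')$ to $1/4+\varepsilon/2$. Hence $\varepsilon$ is constant on $V'$, a contradiction.
\end{proof}

The last lemma is a nonlinear uniform boundedness principle of the kind studied by Monteil and Van Schaftingen \cite{MoVS}.

\begin{lem}\label{lem:glue}
Let $s\le1$, $M=2$, $sp\succeq1$ and $sp<n$. If $\A$ has the lifting property, then \eqref{eq:apriori} holds.
\end{lem}

\begin{proof}
Put $\gamma=n/p-s>0$. If $r=2^{-l}$ with $l\in\N_0$, then a change of variables gives
\[
[f(\cdot/r)]=r^\gamma\norm{(2^{ks}d^2_{2^{-k}}f)_{k\ge-l}}{X}.
\]
The terms with $k<0$ contribute at most $c\norm{f}{L_p}$ to the last norm. Thus
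\begin{equation}\label{eq:dil}
\norm{f(\cdot/r)}{\A(\R^n)}\lesssim r^\gamma\norm{f}{\A(\R^n)}.
\end{equation}

Suppose that \eqref{eq:apriori} fails. Then there are real $\phi_m\in C_c^\infty(\BB)$ with $[\phi_m]\ge4^m\Lambda_m$, where $\Lambda_m=1+\norm{e^{i\phi_m}-1}{\A(\R^n)}$. Let $r_m$ be the largest power of two with $r_m^\gamma\Lambda_m\le2^{-m}$. Then $\sum_mr_m<\infty$. After discarding finitely many $m$, we can place disjoint balls $\BB(x_m,5r_m)$ in a compact subset of $\Omega$, with $x_m$ converging to a point $x_*$. The function
\[
\phi(x)=\sum_m\phi_m\Big(\frac{x-x_m}{r_m}\Big)
\]
is smooth away from $x_*$. Its terms have disjoint supports, so \eqref{eq:dil} gives $e^{i\phi}-1\in\A(\R^n)$.

Let $\varphi\in\A(\Omega)$ be a phase of $e^{i\phi}$. Since $n\ge2$, the set $\Omega\setminus\{x_*\}$ is connected, and $\varphi-\phi$ is constant by Lemma \ref{lem:int}(ii). As $\phi$ has compact support in $\Omega$, it follows that $\phi\in\A(\R^n)$.

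However, for $2^{-k}\le r_m$ and $x\in\BB(x_m,3r_m)$, the mean $d^2_{2^{-k}}\phi(x)$ involves only the $m$-th term. The corresponding means of that term vanish outside this ball. Hence
\[
[\phi]\ge r_m^\gamma[\phi_m]\gtrsim2^m
\]
for all large $m$, which contradicts Proposition \ref{prop:known}(i).
\end{proof}

\end{document}
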